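\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\MatT}{T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

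\title{Spaces of triangularizable matrices over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t_n(\F)$ be the greatest dimension of a linear space of $n$-by-$n$ matrices that are all triangularizable over a field $\F$. We compute $t_n(\F)$ for every field. If $k+1$ is the least degree of a proper finite extension of $\F$, and $r$ is the remainder of $n$ modulo $k$, then $t_n(\F)=\frac12\bigl(n(n+k)-r(k-r)\bigr)$. We also classify the spaces of that dimension over all finite fields and all quadratically closed fields, which completes their classification over arbitrary fields. In particular, we prove the conjectures of de Seguins Pazzis on such spaces over $\F_2$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\F$ be a field. We write $\Mat_n(\F)$ for the algebra of $n$-by-$n$ matrices over $\F$, and $\MatT_n(\F)$, $\Mats_n(\F)$, $\mathfrak{sl}_n(\F)$ for its subspaces of upper-triangular, symmetric and trace zero matrices. Two spaces of matrices are \textbf{similar} if they are conjugate under an invertible matrix. A space is \textbf{irreducible} if its elements have no common nontrivial invariant subspace.

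\begin{Def}
A linear subspace of $\Mat_n(\F)$, or of $\End(V)$ with $\dim V=n$, is \textbf{weakly triangularizable} if the characteristic polynomial of each of its elements splits over $\F$. The greatest dimension of such a space is denoted by $t_n(\F)$, and the spaces that attain it are called \textbf{optimal}.
\end{Def}

The problem of finding $t_n(\F)$ and the optimal spaces was raised by de Seguins Pazzis \cite{I}, as a counterpart to Gerstenhaber's theorem on spaces of nilpotent matrices \cite{Ger}. Call $\F$ \textbf{quadratically closed} if it has no extension of degree $2$. The following is known.
\begin{itemize}
\item For $n\geq 2$, and $\F$ not finite of characteristic $2$, the equality $t_n(\F)=\binom{n+1}{2}$ holds exactly when $\F$ is not quadratically closed \cite[Theorem 1.1]{I}. The same article describes the optimal spaces over the infinite fields that are not quadratically closed.
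\item Over a finite field of odd characteristic, every optimal space is similar to $\MatT_n(\F)$ \cite{II}.
\item Over a finite field of characteristic $2$, one has $t_n(\F)=\binom{n+1}{2}$ if $|\F|>2$, and the optimal spaces are known if $|\F|\geq n$ \cite{III}. Their classification for all $n$ and all $|\F|>2$ is announced there as future work.
\end{itemize}
For $\F_2$, both the value of $t_n(\F_2)$ and the list of optimal spaces are conjectured in \cite[Section 1.3]{few}. For quadratically closed fields, \cite{I} observes that $t_n(\F)>\binom{n+1}{2}$ when $n\geq2$, and we know of no earlier determination of $t_n(\F)$ beyond the trivial case $t_n(\F)=n^2$. This article settles all the remaining cases.

\subsection{Main results}

If $\F$ is algebraically closed then $t_n(\F)=n^2$, so we exclude this case throughout. Let $d\geq 2$ be the least degree of a proper finite extension of $\F$, and set
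$$k:=d-1.$$
Thus every polynomial of degree at most $k$ splits over $\F$, and $k\geq2$ if and only if $\F$ is quadratically closed. For $n\geq 0$, with remainder $r$ modulo $k$, set
$$\tau(n):=\frac{n(n+k)-r(k-r)}{2}\cdot$$

\begin{theo}\label{theo:dim}
For every field $\F$ that is not algebraically closed and every $n\geq1$, one has $t_n(\F)=\tau(n)$. In particular $t_n(\F_2)=\binom{n+1}{2}$.
\end{theo}

The lower bound is easy. The \textbf{joint} $\calA\vee\calB$ of two spaces of square matrices is the space of all matrices $\left[\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right]$ with $A\in\calA$, $B\in\calB$ and $C$ arbitrary. If $n=mk+r$, the joint of $m$ copies of $\Mat_k(\F)$ and one of $\Mat_r(\F)$ is weakly triangularizable, with dimension $\frac12(n^2+mk^2+r^2)=\tau(n)$.

If $a,b$ have remainders $r,s$ modulo $k$, then $\tau(a+b)-\tau(a)-\tau(b)-ab$ equals $rs$ when $r+s<k$, and $(k-r)(k-s)$ otherwise. Hence
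\begin{equation}\label{eq:super}
\tau(a)+\tau(b)+ab\leq\tau(a+b),\quad\text{with equality if and only if $k\mid a$ or $k\mid b$.}
\end{equation}

Over any field, every optimal space is similar to a joint of irreducible optimal spaces, whose sizes and similarity classes are uniquely determined \cite[Theorem 1.2]{I}. By Theorem \ref{theo:dim} and \eqref{eq:super}, a joint of optimal spaces is optimal if and only if at most one of its factors has a size that is not a multiple of $k$. So it only remains to find the irreducible optimal spaces.

\begin{theo}\label{theo:finite}
Let $\F$ be a finite field. The irreducible optimal spaces over $\F$ are $\Mat_1(\F)$ and, if $\F$ has characteristic $2$, the space $\mathfrak{sl}_2(\F)$. The optimal spaces are the conjugates of the joints of copies of these.
\end{theo}

For $\F_2$ this is the classification conjectured in \cite{few}. In odd characteristic it is the main theorem of \cite{II}, which we obtain by a different proof.

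Over quadratically closed fields, an unexpected space appears. With $(e_1,\dots,e_d)$ the standard basis of $\F^d$, set
$$\calE_d:=\{M\in\Mat_d(\F):\ Me_1\in\tr(M)\,e_2+\F e_1\}.$$

\begin{theo}\label{theo:qc}
Let $\F$ be quadratically closed but not algebraically closed. Up to similarity, the irreducible optimal spaces over $\F$ are:
\begin{enumerate}[(i)]
\item the algebras $\Mat_1(\F),\dots,\Mat_k(\F)$;
\item if $\F$ has no separable extension of degree $d$, the space $\calE_d$ and its transpose.
\end{enumerate}
The optimal spaces are the conjugates of the joints of such spaces in which at most one factor differs from $\Mat_k(\F)$.
\end{theo}

Case (ii) forces $d$ to be the characteristic of $\F$. It occurs, for instance, over every imperfect separably closed field of odd characteristic.

Together with Theorems 1.3 and 1.5 of \cite{I}, these results describe the optimal spaces over every field. The description in \cite{I} depends on knowing when $\Mats_n(\F)$ is weakly triangularizable, and we record a criterion for this in the appendix.

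\subsection{Strategy, and structure of the article}

Three tools come from \cite{I}: adapted vectors, the trace-orthogonal complement, and the Erasure Lemma, of which we need two variants.

In Section \ref{section:adapted} we replace adapted vectors, which need not exist, with adapted \emph{subspaces}. Over an infinite field there is always one of dimension at most $d$. This reduces Theorem \ref{theo:dim} to the easy case $n\leq d$.

Section \ref{section:finite} deals with a finite field of $q$ elements. Triangularizability is lost in extending scalars, but one consequence survives: the second derivatives of $X\mapsto\tr(X^{q+1})$ vanish on the space. This allows us to work over the algebraic closure, where generic vectors are available. Trace identities are a classical tool for nilpotent spaces \cite{MOR}. For $q=2$ ours reads $\tr([X,M]N)=0$, a condition that Hivert \cite{Hiv} studied in complex semisimple Lie algebras.

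Theorem \ref{theo:qc} is proved in Section \ref{section:qc}.

\section{Adapted subspaces}\label{section:adapted}

\subsection{Notation, and the basic inequality}

Let $V$ be a vector space of dimension $n\geq 1$. For $x\in V$ and $f\in V^\star$, we write $x\otimes f$ for the operator $v\mapsto f(v)x$, and $fM$ for $f\circ M$. The annihilator of a subspace $W\subseteq V$ is $W^o\subseteq V^\star$. We view $\Hom(V,W)$, $\Hom(V/W,V)$ and $\Hom(V/W,W)$ as subspaces of $\End(V)$.

Orthogonality in $\End(V)$ refers to the form $\tr(uv)$. Since $\tr(u\,(x\otimes f))=f(ux)$, we have $\Hom(V,W)^\bot=\Hom(V/W,V)$, while $\Hom(V/W,W)^\bot$ consists of the operators that leave $W$ invariant.

Let $\calS$ be a linear subspace of $\End(V)$. We set $\calS[W]:=\calS\cap\Hom(V,W)$. We denote by $\calS^W\subseteq\End(V/W)$ the space induced by the elements of $\calS$ that leave $W$ invariant. It is weakly triangularizable if $\calS$ is. With $w=\dim W$, the rank theorem gives
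\begin{equation}\label{eq:basic}
\dim\calS\leq w(n-w)+\dim\calS[W]+\dim\calS^W.
\end{equation}
For a nonzero vector $x$ we write $\calS^x:=\calS^{\F x}$ and
$$L(x):=\{f\in V^\star:\ x\otimes f\in\calS\}=(\calS^\bot x)^o,\qquad L_0(x):=\{f\in L(x):\ f(x)=0\}.$$

\begin{Def}
A nonzero subspace $W$ of $V$ is \textbf{$\calS$-adapted} if $\calS\cap\Hom(V/W,W)=\{0\}$.
\end{Def}

In that case, restriction to $W$ embeds $\calS[W]$ into $\End(W)$. A line $\F x$ is adapted if and only if $L_0(x)=\{0\}$, that is, if and only if $x$ is an adapted vector in the sense of \cite{I}.

\subsection{Regular vectors}

In the rest of this section, $\F$ is infinite. We start with a standard lemma on spaces of matrices of bounded rank, which goes back to Flanders and Atkinson \cite{Fla,Atk}.

\begin{lemma}\label{lemma:FA}
Let $\calT$ be a subspace of $\End(V)$, and let $x\in V$ maximize $\dim\calT x$. If $u\in\calT$ and $ux=0$, then $\im u\subseteq\calT x$.
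\end{lemma}

\begin{proof}
Let $u_1x,\dots,u_mx$ be a basis of $\calT x$, with $u_i\in\calT$, and assume that $uy\notin\calT x$. For all but finitely many $\lambda\neq0$, the vectors $u_i(x+\lambda y)$ and $uy=\lambda^{-1}u(x+\lambda y)$ are linearly independent. This contradicts the maximality.
\end{proof}

We call $x\neq0$ \textbf{regular} for $\calS$ if it minimizes $\dim L(x)$, or equivalently maximizes $\dim\calS^\bot x$. The regular vectors form a nonempty Zariski-open set, so no hyperplane contains them all.

\begin{lemma}\label{lemma:regular}
Let $x$ be regular for a subspace $\calS$ of $\End(V)$.
\begin{enumerate}[(a)]
\item For all $g\in L_0(x)$, one has $(V/\F x)\otimes g\subseteq\calS^x$.
\item If $x\in W$ and $W/\F x$ is $\calS^x$-adapted, then $W$ is $\calS$-adapted.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in V$. By Lemma \ref{lemma:FA}, $y\otimes g$ is orthogonal to $\calS^\bot\cap\Hom(V/\F x,V)$, so it lies in $\calS+\Hom(V,\F x)$. Thus $\calS$ contains some $y\otimes g+x\otimes h$. This operator leaves $\F x$ invariant and induces $\overline y\otimes g$, which proves (a).

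Let $u\in\calS\cap\Hom(V/W,W)$. It induces zero on $V/\F x$ because $W/\F x$ is adapted. So $u=x\otimes g$, with $g\in L_0(x)$ vanishing on $W$. For $y\in W\setminus\F x$, point (a) gives $\overline y\otimes g\in\calS^x$, and using again that $W/\F x$ is adapted we find $g=0$.
\end{proof}

\subsection{The existence of a small adapted subspace}

The next lemma extends \cite[Lemma 3.1]{I}, which is essentially the case $k=1$, and has the same proof.

\begin{lemma}[Erasure Lemma]\label{lemma:erasure}
Let $\calS$ be weakly triangularizable, and assume that $V\otimes f\subseteq\calS$. Then $f,fM,\dots,fM^k$ are linearly dependent for all $M\in\calS$.
\end{lemma}

\begin{proof}
Assume that the span $G$ of the forms $f_i:=fM^i$ has dimension $j\geq d$. For $y\in V$, the operator $M+y\otimes f$ acts on $G$ by $g\mapsto gM+g(y)f$. Its matrix in the basis $(f_0,\dots,f_{j-1})$ is a fixed companion matrix, with $(f_0(y),\dots,f_{j-1}(y))$ added to the first row. So its characteristic polynomial is $\chi-\sum_i f_i(y)\chi_i$, where $\chi$ and $\chi_i$ are fixed monic polynomials of degrees $j$ and $j-1-i$. The scalars $f_i(y)$ are arbitrary, so we obtain every monic polynomial of degree $j$. One of these does not split, a contradiction.
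\end{proof}

\begin{lemma}\label{lemma:chain}
Let $\calS$ be any subspace of $\End(V)$, and let $f\in V^\star\setminus\{0\}$. There are an $\calS$-adapted subspace, of some dimension $w$, and an operator $M\in\calS$ such that $f,fM,\dots,fM^{w-1}$ are linearly independent.
\end{lemma}

\begin{proof}
We use induction on $n$. Take a regular vector $x$ with $f(x)\neq0$. If $L_0(x)=\{0\}$ then $\F x$ is adapted and we are done.

Otherwise, choose $g\in L_0(x)\setminus\{0\}$ and apply the induction hypothesis to $\calS^x$ and $g$. With Lemma \ref{lemma:regular}(b), we obtain an $\calS$-adapted subspace of dimension $w\geq2$, and $M\in\calS$ such that $Mx=\mu x$ for some scalar $\mu$ and $g,gM,\dots,gM^{w-2}$ are independent.

Set $M_\lambda:=M+\lambda\,x\otimes g\in\calS$. It acts on $(\F x)^o$ as $M$ does. The form
$$g_\lambda:=f(M_\lambda-\mu I)=f(M-\mu I)+\lambda f(x)\,g$$
lies in $(\F x)^o$, and for all but finitely many $\lambda$ the forms $g_\lambda,g_\lambda M,\dots,g_\lambda M^{w-2}$ are independent. Since $f\notin(\F x)^o$, the forms $fM_\lambda^i$ then span a space of dimension at least $w$.
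\end{proof}

\begin{prop}\label{prop:adapted}
Over an infinite field, every weakly triangularizable subspace $\calS$ of $\End(V)$ has an adapted subspace of dimension at most $d$.
\end{prop}

\begin{proof}
Let $x$ be regular. If $\F x$ is not adapted, choose $g\in L_0(x)\setminus\{0\}$. Then $(V/\F x)\otimes g\subseteq\calS^x$ by Lemma \ref{lemma:regular}(a). By Lemmas \ref{lemma:erasure} and \ref{lemma:chain}, $\calS^x$ has an adapted subspace of dimension at most $k$. We conclude by Lemma \ref{lemma:regular}(b).
\end{proof}

\subsection{Proof of Theorem \ref{theo:dim} for infinite fields}\label{section:diminfinite}

Let $\calS\subseteq\End(V)$ be weakly triangularizable. We prove that $\dim\calS\leq\tau(n)$ by induction on $n$. If $n\leq k$ then $\tau(n)=n^2$.

If $n=d$, embed an extension $\K$ of degree $d$ into $\End(V)$. No element of $\K\setminus\F I$ is triangularizable, so $\calS\cap\K\subseteq\F I$. Hence $\dim\calS\leq d^2-k=\tau(d)$.

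If $n>d$, take an adapted subspace $W$ of dimension $w\leq d$. Then $\calS[W]$ embeds as a weakly triangularizable subspace of $\End(W)$. By \eqref{eq:basic}, the induction hypothesis and \eqref{eq:super},
\begin{equation}\label{eq:induction}
\dim\calS\leq w(n-w)+\tau(w)+\tau(n-w)\leq\tau(n).
\end{equation}

\section{Finite fields}\label{section:finite}

In this section $\F$ has $q$ elements, so that $k=1$, and $\Omega$ is an algebraic closure of $\F$. Until Section \ref{section:descent}, $V$ is a vector space of dimension $n$ over $\Omega$. Lemma \ref{lemma:regular} is thus available.

\subsection{Flat spaces}

Since $q+1=1$ in $\Omega$, the second derivative of $X\mapsto\tr(X^{q+1})$ in the directions $M,N$ is
$$H(X;M,N):=\sum_{i=0}^{q-1}\tr\bigl(X^iMX^{q-1-i}N\bigr).$$

\begin{Def}
A subspace $\calS$ of $\End(V)$ is \textbf{flat} if $H(X;M,N)=0$ for all $X,M,N\in\calS$.
\end{Def}

\begin{lemma}\label{lemma:flat}
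The $\Omega$-span of a weakly triangularizable subspace of $\Mat_n(\F)$ is flat.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_m$ be a basis of the subspace, and set $X=\sum_i\xi_iA_i$ with indeterminates $\xi_i$. As $\lambda^{q+1}=\lambda^2$ on $\F$, the polynomial $\tr(X^{q+1})-\tr(X^2)$ vanishes on $\F^m$. It therefore becomes zero when its exponents are reduced by the rule $\xi_i^q\to\xi_i$.

The monomials $\xi_i^q\xi_j$ (with $i=j$ allowed) and the quadratic monomials reduce to monomials of degree at most $2$. All other monomials of degree $q+1$ are already reduced, and $q+1\geq3$, so they do not occur. Hence $\tr(X^{q+1})$ is a linear combination of the monomials $\xi_i^q\xi_j$, all of whose second partial derivatives are zero.
\end{proof}

\begin{lemma}\label{lemma:flatprop}
Let $\calS\subseteq\End(V)$ be flat, and $U$ be a subspace of $V$.
\begin{enumerate}[(a)]
\item The spaces induced by $\calS[U]$ on $U$ and by $\calS\cap\Hom(V/U,V)$ on $V/U$ are flat. So is $\calS^x$ for all $x\neq0$.
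\item The space $\calS+\Omega I$ is flat. If $U$ is $\calS$-invariant, then $\calS+\Hom(V/U,U)$ is flat.
\item If $\calS$ contains $\Hom(V/U,U)$ and an idempotent $P$ with kernel $U$, then $U$ is $\calS$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
On block-triangular matrices, $H$ is the sum of its values on the diagonal blocks, and a block of size $1$ contributes a multiple of $q=0$. This gives (a) and the second part of (b). The first part of (b) follows from the identity
$$\tr\bigl((X+\lambda I)^{q+1}\bigr)=\tr(X^{q+1})+\lambda(\tr X)^q+\lambda^q\tr X+n\lambda^{q+1},$$
in which the last three terms have zero second derivatives in $(X,\lambda)$.

For (c), let $M\in\calS$ and $N\in\Hom(V/U,U)$. Then $PN=0$ and $NP=N$, so $0=H(P;M,N)=\tr(PMN)=\tr(MN)$. Thus $M\in\Hom(V/U,U)^\bot$.
\end{proof}

Point (c) takes the place of the Erasure Lemma. It shows that if $\calS$ is flat and $V\otimes g\subseteq\calS$, then $\Ker g$ is $\calS$-invariant. In particular $\Mat_2(\Omega)$ is not flat.

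\subsection{Proof of Theorem \ref{theo:dim} for finite fields}

By Lemma \ref{lemma:flat}, it suffices to prove the following. The vectors with $\dim L(x)\leq1$ are those called weakly adapted in \cite{III}.

\begin{prop}\label{prop:flatdim}
Let $\calS\subseteq\End(V)$ be flat. Then $\dim L(x)\leq1$ for every regular vector $x$, and $\dim\calS\leq\binom{n+1}{2}$.
\end{prop}

\begin{proof}
Assume that $x$ is regular and $\dim L(x)\geq2$. Choose $g\in L_0(x)\setminus\{0\}$ and $y\in V$ with $g(y)=1$. The flat space $\calS^x$ contains $(V/\Omega x)\otimes g$, so it leaves the kernel of $g$ in $V/\Omega x$ invariant. The line $\Omega\overline y$ is a complement of that kernel, and is therefore $\calS^x$-adapted. By Lemma \ref{lemma:regular}(b), the plane $W=\Vect(x,y)$ is $\calS$-adapted.

However $\dim\calS[W]\geq\dim L(x)+\dim L(y)\geq4$. So $\calS[W]$ induces the whole of $\End(W)$, which is not flat. This contradicts Lemma \ref{lemma:flatprop}(a).

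Now \eqref{eq:basic} gives $\dim\calS\leq n+\dim\calS^x$, and we conclude by induction.
\end{proof}

\subsection{Flat spaces with the critical dimension}

By Lemma \ref{lemma:flatprop}(b), a flat space of dimension $\binom{n+1}{2}$ contains $I$. For the same reason it contains $\Hom(V/U,U)$ for each of its invariant subspaces $U$.

\begin{prop}\label{prop:flatclass}
Let $n\geq2$, and let $\calS\subseteq\Mat_n(\Omega)$ be flat and irreducible, of dimension $\binom{n+1}{2}$. Then $\calS=\Mats_n(\Omega)B$ for an invertible symmetric matrix $B$.
\end{prop}

\begin{proof}
Set $V=\Omega^n$. By \eqref{eq:basic} and Proposition \ref{prop:flatdim}, $\dim L(x)=1$ for regular $x$. So the linear system $\varphi(ux)=0$ ($u\in\calS^\bot$), in the unknown $\varphi\in V^\star$, has generic rank $n-1$. Cramer's rule yields a nonzero polynomial map $f:V\to V^\star$, homogeneous of some degree $\delta$, such that
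$$x\otimes f(x)\in\calS\quad\text{for all }x\in V.$$
After dividing, we may assume that the coordinates of $f$ have no common factor. If $\delta=0$ then $V\otimes f\subseteq\calS$ and $\calS$ is reducible. So $\delta\geq1$.

\medskip\noindent\emph{Step 1: $\delta=1$.}
Let $x$ be regular for $\calS$, let $\overline y$ be regular for $\calS^x$, and set $W=\Vect(x,y)$. The kernel of $u\in\calS[W]\mapsto \overline{ux}\in W/\Omega x$ maps to $\calS^x[\Omega\overline y]$, with kernel $x\otimes L(x)$. Hence $\dim\calS[W]\leq1+1+1$. By semicontinuity, $\dim\calS[W]\leq3$ for all planes $W$ in a dense open subset of the Grassmannian.

The zero set of $f$ is a cone of codimension at least $2$, so we can choose such a plane that meets it only at $0$. Let $s,t$ be coordinates on $W$. Two suitable linear combinations $p_1,p_2$ of the coordinates of $f_{|W}$ are then coprime forms of degree $\delta$ in $s,t$. If $\delta\geq2$, the forms $sp_1,tp_1,sp_2,tp_2$ are linearly independent. They are linear functions of $x\otimes f(x)\in\calS[W]$, where $x$ now ranges over $W$. So $\dim\calS[W]\geq4$, a contradiction.

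\medskip\noindent\emph{Step 2.}
We now have $f(x)=x^TB$ for a matrix $B$ of rank $\rho\geq1$. The matrices $xx^T$ span $\Mats_n(\Omega)$, so $\calS$ contains $\calS':=\Mats_n(\Omega)B$, and
$$\dim\calS'=\binom{n+1}{2}-\binom{n-\rho+1}{2}=\binom{\rho+1}{2}+\rho(n-\rho).$$
The elements of $\calS'$ vanish on $U:=\Ker B$. They induce a flat space on $V/U$, whose dimension is at most $\binom{\rho+1}{2}$, and the kernel of this operation lies in $\Hom(V/U,U)$. Comparing dimensions, we see that $\calS'$ contains $\Hom(V/U,U)$ and that the induced space has dimension $\binom{\rho+1}{2}$. So the induced space contains the identity, which lifts to an idempotent of $\calS'$ with kernel $U$.

By Lemma \ref{lemma:flatprop}(c), $U$ is $\calS$-invariant, and hence zero. Therefore $B$ is invertible and $\calS=\calS'$. Finally $B$ is symmetric because $I\in\calS$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:finite}}\label{section:descent}

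Let $\calS\subseteq\Mat_n(\F)$ be optimal and irreducible, with $n\geq2$. Its $\Omega$-span $\calS_\Omega$ is flat, of dimension $\binom{n+1}{2}$.

Let $U\subseteq\Omega^n$ be $\calS_\Omega$-invariant. We argue as in the appendix of \cite{I}. Since $\calS_\Omega$ contains $\Hom(\Omega^n/U,U)$, every invariant subspace is contained in $U$ or contains it. So $U$ is the only invariant subspace of its dimension. It is then stable under the Galois group of $\Omega/\F$, hence defined over $\F$, hence trivial. Thus Proposition \ref{prop:flatclass} applies to $\calS_\Omega$.

Consequently the conditions ``$BM$ is symmetric for all $M\in\calS$'' have a nonzero solution $B$ over $\Omega$. They are linear and defined over $\F$, so they have a nonzero solution $B$ over $\F$. It is symmetric because $I\in\calS$, and invertible because its kernel is $\calS$-invariant. By dimension, $\calS$ is the space of all selfadjoint operators for the form with Gram matrix $B$.

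Assume that this form is not alternating. Then it has an orthogonal basis. In such a basis, for some fixed $\beta\neq0$, the space $\calS$ contains $\left[\begin{smallmatrix}a&\beta c\\c&0\end{smallmatrix}\right]\oplus0$ for all $a,c\in\F$. So all the polynomials $t^2-at-\beta c^2$ split. If $q$ is even, these are all the monic quadratic polynomials. If $q$ is odd, their discriminants $a^2+4\beta c^2$ take every value in $\F$. Both cases are absurd.

Hence the form is alternating, $q$ is even and $n=2m$. In a symplectic basis, $\calS$ contains $A\oplus A^T$ for all $A\in\Mat_m(\F)$. This forces $m=1$, and then $\calS=\mathfrak{sl}_2(\F)$. Conversely, for even $q$ the space $\mathfrak{sl}_2(\F)$ is irreducible of dimension $3$, and it is weakly triangularizable because every element of $\F$ is a square. Theorem \ref{theo:finite} is proved.

\section{Optimal spaces for quadratically closed fields}\label{section:qc}

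Here $k\geq2$, so $\F$ is infinite. We prove Theorem \ref{theo:qc} by induction on the size $n$, the case $n\leq k$ being obvious. Every optimal space contains $I$, since adding scalar matrices preserves weak triangularizability.

\subsection{The case $n=d$}

Let $\dim V=d\geq3$. In this subsection, $\K$ always denotes an $\F$-subalgebra of $\End(V)$ that is a field of degree $d$. Every extension of degree $d$ is isomorphic to some such $\K$. The trace of operators restricts to the field trace $\Tr$ of $\K/\F$, which is zero if and only if $\K$ is inseparable.

By the minimality of $d$, the elements of $\K\setminus\F I$ have irreducible characteristic polynomials, so they leave no nontrivial subspace $W$ invariant. Hence the trace pairing maps $\Hom(V/W,W)$ onto the dual of $\K/\F I$. In other words, for every $\K$ and every nontrivial $W$,
\begin{equation}\label{eq:onto}
\text{if $\tr v=0$, then $v+Y\in\K^\bot$ for some $Y\in\Hom(V/W,W)$.}
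\end{equation}

\begin{lemma}\label{lemma:orth}
Let $u\in\End(V)$ have trace zero and be orthogonal to no $\K$. Then $u=\lambda I+N$, with $N$ nilpotent of rank at most $1$. If $\lambda\neq0$ and $N=0$, then every extension of degree $d$ is separable. If $\lambda\neq0$ and $N\neq0$, then none is.
\end{lemma}

\begin{proof}
Note that no operator similar to $u$ is orthogonal to any $\K$.

\medskip\noindent\emph{Step 1: $u$ is triangularizable.}
Otherwise its characteristic polynomial is irreducible, and we set $\K=\F[u]$. This field is separable because $u\notin\K^\bot$. Identify $V$ with $\K$. For $z\in\K$ with $c:=\Tr z\neq-1$, let $R$ be the operator $v\mapsto\Tr(zv)\cdot1$, and set $g=I+R$. Then $g^{-1}=I-R/(1+c)$ and $RuR=\Tr(uz)R$. Moreover $\tr(aRb)=\Tr(abz)$ for all $a,b\in\K$. It follows that
\begin{equation}\label{eq:dilation}
\forall b\in\K,\quad\tr(gug^{-1}b)=\Tr\Bigl(b\Bigl(u+z\,\frac{cu-\Tr(uz)}{1+c}\Bigr)\Bigr).
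\end{equation}
The conjugates $u_i$ of $u$ are distinct and nonzero, so the rational function $\sum_iu_i/(t-u_i)$ is nonzero. We can thus choose $\gamma\in\F$ with $\kappa:=\Tr\bigl(u/(\gamma-u)\bigr)\neq0$. As $\F$ is quadratically closed, some $c\in\F$ satisfies $c^2=\kappa(1+c)$, and necessarily $c\notin\{0,-1\}$. Take
$$z:=\frac{1+c}{c}\cdot\frac{u}{\gamma-u}\cdot$$
Then $\Tr z=c$, and $\Tr(uz)=\gamma c$ because $\Tr u=0$. So the right-hand side of \eqref{eq:dilation} vanishes and $gug^{-1}\in\K^\bot$, a contradiction.

\medskip\noindent\emph{Step 2: $u$ has only one eigenvalue.}
Otherwise, let $W$ be one of its generalized eigenspaces. The spectra of $u$ on $W$ and on $V/W$ are disjoint, so $u+Y$ is similar to $u$ for all $Y\in\Hom(V/W,W)$. This contradicts \eqref{eq:onto}. Hence $u=\lambda I+N$ with $N$ nilpotent, and $\tr(\lambda I)=0$.

\medskip\noindent\emph{Step 3: $\rk N\leq1$.}
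Assume that $\rk N\geq2$, and let $h$ be the nilindex of $N$. Choose a basis adapted to the flag $V_j:=\im N^{h-j}$, $0\leq j\leq h$. The integers $s_j:=\dim V_j/V_{j-1}$ satisfy $s_1\leq\dots\leq s_h$. Let $\calN$ be the space of strictly upper block-triangular matrices with block sizes $s_1,\dots,s_h$. Call $v\in\calN$ \emph{good} if its $(j,j+1)$ block has rank $s_j$ for all $j<h$. This is a Zariski-open condition. It implies $\im v^i=\im N^i$ for all $i$, so a good matrix is similar to $N$.

Let $J$ be the matrix with ones on the first subdiagonal and zeros elsewhere. For $1\leq i\leq k$, the form $\sigma_i(v):=\tr(vJ^i)$ is the sum of the entries on the $i$-th superdiagonal. Each superdiagonal has a position in $\calN$, so $\sigma_1,\dots,\sigma_k$ are linearly independent on $\calN$.

We claim that their common kernel contains a good matrix $v_0$. As $\F$ is infinite, it suffices to find in that kernel, for each $j<h$ separately, a matrix whose $(j,j+1)$ block has rank $s_j$. If $s_j\geq2$, put nonzero scalars with sum zero on the main diagonal of that block, and zeros elsewhere. If $s_j=1$, then $h\geq3$ because $\rk N\geq2$. So the first superdiagonal has at least two positions in $\calN$, one of which is in that block. Put $1$ in this position, $-1$ in another one, and zeros elsewhere. This proves the claim.

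Now let $p$ be monic and irreducible of degree $d$, and let $\theta_\epsilon$ be the companion matrix of $\epsilon^dp(t/\epsilon)$. Its entries are polynomials in $\epsilon$, and $\theta_0=J$. For $\epsilon\in\F^\times$, the algebra $\F[\theta_\epsilon]$ is a field of degree $d$. Consider the linear system
$$\tr\bigl((\lambda I+v)\theta_\epsilon^i\bigr)=0\quad(1\leq i\leq k)$$
in the unknown $v\in\calN$. At $\epsilon=0$ it has rank $k$ and admits the solution $v_0$. By Cramer's rule it has a solution $v(\epsilon)$ that is rational in $\epsilon$, with $v(0)=v_0$. For all but finitely many $\epsilon\in\F^\times$, the matrix $v(\epsilon)$ is defined and good. Then $\lambda I+v(\epsilon)$ is similar to $u$ and orthogonal to $\F[\theta_\epsilon]$, a contradiction.

\medskip\noindent\emph{Step 4.}
Assume that $\lambda\neq0$. If $N=0$, then no $\K$ is orthogonal to $I$, so every $\K$ is separable. Suppose now that $\rk N=1$ and that some $\K$ is separable. Apply \eqref{eq:onto} to $v=\lambda I$ and $W=\im N$. The resulting $Y$ is nonzero because $I\notin\K^\bot$, so it is nilpotent of rank $1$. Then $\lambda I+Y$ is similar to $u$, a contradiction.
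\end{proof}

Let $\calS\subseteq\End(V)$ be optimal and irreducible. Then $\calT:=\calS^\bot$ has dimension $k$ and consists of trace zero operators. For every $\K$ we have $\calS\cap\K=\F I$, hence $\calS+\K=\End(V)$, that is, $\calT\cap\K^\bot=\{0\}$. By Lemma \ref{lemma:orth}, each $u\in\calT$ reads $\lambda(u)I+N(u)$, with $N(u)$ nilpotent of rank at most $1$.

For $u,u'\in\calT$, the operator $N(u)+N(u')$ is singular because $d\geq3$. So $\lambda(u)+\lambda(u')$ is an eigenvalue of $u+u'$, and it follows that $\lambda$ and $N$ are linear. Moreover $I\notin\calT$. Otherwise, as $\dim\calT\geq2$, the space $\calT$ would also contain some $I+N'$ with $N'$ nilpotent of rank $1$, and the last two assertions of the lemma would conflict.

Thus $N(\calT)$ is a $k$-dimensional space of nilpotent operators of rank at most $1$. Its nonzero elements have a common image or a common kernel. After transposing if necessary, $N(\calT)=x\otimes(\F x)^o$ for some $x\neq0$. So there is a vector $y$ such that $\calT=\{x\otimes f-f(y)I:\ f\in(\F x)^o\}$, which means that
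$$\calS=\{M\in\End(V):\ Mx\in\tr(M)\,y+\F x\}.$$
Since $\calS$ is irreducible, $y\notin\F x$, and $\calS$ is represented by $\calE_d$. Also $\lambda$ is not identically zero, so by the lemma $\F$ has no separable extension of degree $d$.

Conversely, assume that there is no such extension. A non-triangularizable $M\in\calE_d$ would generate an inseparable field of degree $d$. It would then have trace zero, so $e_1$ would be an eigenvector of $M$, which is absurd. Hence $\calE_d$ is weakly triangularizable, and it is optimal because its codimension is $k$. If it were reducible, it would be similar to $\Mat_k(\F)\vee\Mat_1(\F)$ or to $\Mat_1(\F)\vee\Mat_k(\F)$, and $\calE_d^\bot$ would consist of nilpotent matrices. Yet $\calE_d^\bot$ contains $e_1\otimes e_2^\star-I$. So $\calE_d$ is irreducible, and so is its transpose. This completes the case $n=d$.

\subsection{Setting up the inductive step}

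Let now $n>d$, and let $\calS\subseteq\End(V)$ be optimal. We must prove that $\calS$ is reducible. From the induction hypothesis we only use the following: an optimal space whose size is a multiple of $k$ and is less than $n$ is similar to a joint of copies of $\Mat_k(\F)$.

Let $\alpha(j)$ be the minimum of $\dim\calS[W]$ over the subspaces $W$ of dimension $j$, and set $a_j:=\alpha(j)-\alpha(j-1)$. By \eqref{eq:basic}, Theorem \ref{theo:dim} and \eqref{eq:super},
\begin{equation}\label{eq:lower}
\alpha(j)\geq\tau(n)-\tau(n-j)-j(n-j)\geq\tau(j).
\end{equation}

\begin{claim}\label{claim:ell}
After transposing $\calS$ if necessary, there is an integer $\ell$ such that $2\leq\ell<n$ and $a_{\ell-1}\geq\ell\geq a_\ell$.
\end{claim}

\begin{proof}
Proposition \ref{prop:adapted} gives an adapted subspace $W$ of dimension $w<n$. Equality holds throughout \eqref{eq:induction}, so $\calS^W$ is optimal and $k$ divides $w$ or $n-w$. The subspace $W^o$ is adapted for the transpose of $\calS$. We may therefore assume that $k\mid n-w$.

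If $w=1$, then $\calS^W$ is a joint of at least two copies of $\Mat_k(\F)$. Let $W'/W$ be a complement of its invariant subspace of codimension $k$. Then $W'/W$ is $\calS^W$-adapted. An element of $\calS\cap\Hom(V/W',W')$ thus induces zero on $V/W$, so it lies in $\Hom(V/W,W)$ and is zero. Hence we can replace $W$ with $W'$. In any case we now have $2\leq w<n$ and $k\mid n-w$.

Since $W$ is adapted, $\alpha(w)\leq\tau(w)$, with equality by \eqref{eq:lower}. The equality case of \eqref{eq:super} gives
$$\tau(n)=\tau(w)+\tau(n-w)+w(n-w),\qquad\tau(n-w+1)=\tau(n-w)+1+(n-w).$$
So the first inequality in \eqref{eq:lower} yields $\alpha(w-1)\geq\tau(w)-w$, that is, $a_w\leq w$.

On the other hand, $a_1+\dots+a_w=\tau(w)>1+\dots+w$ because $k\geq2$ and $w\geq2$. So $a_i>i$ for some $i<w$. The least $\ell>i$ such that $a_\ell\leq\ell$ has the required properties.
\end{proof}

\subsection{A large subspace with a common kernel}

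\begin{claim}\label{claim:split}
There is a decomposition $V=U\oplus W$, with $\dim W=\ell$, such that:
\begin{enumerate}[(a)]
\item $\calS$ contains $\Hom(V/U,U)$;
\item the elements of $\calS[W]$ vanish on $U$, and they induce an optimal subspace $\calA$ of $\End(W)$;
\item $\calS^W$ is optimal, and $k$ divides $\ell$ or $n-\ell$.
\end{enumerate}
\end{claim}

\begin{proof}
For a basis $(x_1,\dots,x_n)$ of $V$ and $E\subseteq\{1,\dots,n\}$, set $W_E:=\Vect(x_i)_{i\in E}$. We choose the basis so that $\dim\calS[W_E]=\alpha(|E|)$ for all $E$. This is possible because each of these conditions is nonempty and Zariski-open. Set $\calT:=\calS^\bot$ and
$$\calT_E:=\{u\in\calT:\ uW_E=0\}=(\calS+\Hom(V,W_E))^\bot,$$
so that $\dim\calT_E=\dim\calT-n|E|+\dim\calS[W_E]$. The same computation with $W_E+\F y$ in place of $W_E$ shows, for $|E|<n$ and all $y\in V$, that $\dim\calT_Ey\leq n-a_{|E|+1}$, with equality if $y=x_i$ and $i\notin E$. So Lemma \ref{lemma:FA} applies to $\calT_E$ and $x_i$.

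For a space $\calB$ of operators, write $\calB V$ for the sum of their images. Let $|E|=\ell-2$, and let $i,j\notin E$ be distinct. Then
$$\calT_{E\cup\{i\}}x_j\subseteq\calT_{E\cup\{i\}}V\subseteq\calT_Ex_i.$$
The first space has dimension $n-a_\ell\geq n-\ell$, and the last one has dimension $n-a_{\ell-1}\leq n-\ell$. So the three spaces coincide and have dimension $n-\ell$. The same holds with $i$ and $j$ exchanged. Since $\calT_{E\cup\{i\}}x_j\subseteq\calT_Ex_j$, we deduce that $\calT_{E\cup\{i\}}V=\calT_{E\cup\{j\}}V$.

Any two sets of cardinality $\ell-1$ are linked by a chain of such exchanges. Hence there is a single subspace $U$, of dimension $n-\ell$, such that
\begin{equation}\label{eq:U}
\calT_GV=\calT_Gx_j=U\qquad\text{whenever $|G|=\ell-1$ and $j\notin G$.}
\end{equation}
Choose $E_0$ of cardinality $\ell$ such that $W:=W_{E_0}$ is a complement of $U$. Applying \eqref{eq:U} to the sets $E_0\setminus\{j\}$, we find that $\calT[U]$ contains $\calT_{E_0}$, and that restriction maps $\calT[U]$ onto $\Hom(W,U)$. The latter fact and the orthogonality of $\calS[W]$ and $\calT[U]$ show that the elements of $\calS[W]$ vanish on $U$. Moreover
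$$\dim\calT[U]\geq\dim\calT_{E_0}+\ell(n-\ell)=\dim\calT-\ell^2+\alpha(\ell).$$
Therefore the space $\calS':=\calS\cap\Hom(V/U,V)=(\calT+\Hom(V,U))^\bot$ satisfies
$$\dim\calS'=n\ell-\dim\calT+\dim\calT[U]\geq\ell(n-\ell)+\alpha(\ell).$$
Yet $\calS'$ induces a weakly triangularizable space on $V/U$, of dimension at most $\tau(\ell)$, and $\tau(\ell)\leq\alpha(\ell)$ by \eqref{eq:lower}. It follows that $\calS'$ contains $\Hom(V/U,U)$ and that $\alpha(\ell)=\tau(\ell)$. This proves (a) and (b). Point (c) now follows from \eqref{eq:basic} and \eqref{eq:super}.
\end{proof}

\subsection{Completing the inductive step}

As in the last part of \cite[Section 3]{I}, we finish with the Erasure Lemma.

\medskip\noindent\textbf{Case 1: $k$ divides $\ell$.}
Then $\calA$ is represented by a joint of copies of $\Mat_k(\F)$. Its last factor gives a $k$-dimensional subspace $\Lambda\subseteq U^o$ such that $W\otimes\Lambda\subseteq\calS$. By Claim \ref{claim:split}(a), we even have $V\otimes\Lambda\subseteq\calS$. We will show that $\Lambda M\subseteq\Lambda$ for all $M\in\calS$. As $k<n$, this proves that $\calS$ is reducible. The argument is that of Heymann's lemma in control theory \cite{Hey}.

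Assume that $\Lambda M\not\subseteq\Lambda$, and pick $g_0\in\Lambda\setminus\{0\}$. We construct independent forms $g_0,\dots,g_k$ with $g_{i+1}\in g_iM+\Lambda$ for all $i<k$. The construction could only fail at a step $i<k$ where $g_iM+\Lambda\subseteq\Vect(g_0,\dots,g_i)$. But this span would then equal $\Lambda$, and we would have $\Lambda M\subseteq\Lambda$.

Choose $Y\in V\otimes\Lambda$ with $g_iY=g_{i+1}-g_iM$ for all $i<k$. Then $g_0(M+Y)^i=g_i$ for $0\leq i\leq k$. Since $V\otimes g_0\subseteq\calS$, this contradicts Lemma \ref{lemma:erasure}.

\medskip\noindent\textbf{Case 2: $k$ divides $n-\ell$.}
The elements of $\calS$ that leave $W$ invariant induce a weakly triangularizable space on $W$. It contains $\calA$, and hence equals $\calA$. By Claim \ref{claim:split}, it follows that
$$\calS=\calS_0+\Hom(V/U,U)+\calS[W],$$
where $\calS_0$ consists of the elements of $\calS$ that vanish on $W$. Write these as $\left[\begin{smallmatrix}X&0\\Z&0\end{smallmatrix}\right]$ along $V=U\oplus W$. The blocks $X$ then represent the whole of $\calS^W$, so in a suitable basis they range over a joint of copies of $\Mat_k(\F)$.

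Assume that $U$ is not $\calS$-invariant. Then there is a form $f\in U^o$ such that $fZ$ does not vanish identically on $\calS_0$. Consider the generic element of $\calS_0$, over the field of rational functions on $\calS_0$. The characteristic polynomial of a generic $k$-by-$k$ matrix is irreducible, so all the irreducible factors of the characteristic polynomial of $X$ have degree $k$. As $fZ\neq0$, the rows $fZ,fZX,\dots,fZX^{k-1}$ are therefore independent. By specializing, we find $M\in\calS_0$ such that $f,fM,\dots,fM^k$ are independent.

Set $W_0:=W\cap\Ker f$. The operator $M$ and these forms all vanish on $W_0$. The space $\calS$ contains $U\otimes f$. It also contains the projection onto $W$ along $U$, because $\calA$ contains the identity. These operators leave $W_0$ invariant, and the operators they induce span $(V/W_0)\otimes f$. So Lemma \ref{lemma:erasure} applies to $\calS^{W_0}$ and yields a contradiction. Hence $U$ is $\calS$-invariant, and it is nontrivial since $0<\ell<n$.

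\medskip
In both cases $\calS$ is reducible. This completes the proof of Theorem \ref{theo:qc}.

\appendix
\section{Appendix. When are symmetric matrices triangularizable?}

Let $\F$ be infinite and not quadratically closed. If $\F$ is perfect of characteristic $2$, the irreducible optimal spaces are $\Mat_1(\F)$ and $\mathfrak{sl}_2(\F)$ \cite[Theorem 1.5]{I}. Otherwise they are, up to similarity, those spaces $\Mats_n(\F)$ that are weakly triangularizable \cite[Theorem 1.3]{I}. In characteristic $2$, the admissible values of $n$ are given in Appendix B of \cite{I}. In other characteristics, it is shown in \cite[Section 1.2]{I} that $n\geq2$ can only occur if $\F$ is formally real and Pythagorean. For such fields the answer follows from the classical trace form argument (compare \cite{Wat}), which we include for completeness. Call a polynomial \textbf{totally real} if it splits over every real closure of $\F$.

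\begin{prop}
Let $\F$ be formally real and Pythagorean. Then $\Mats_n(\F)$ is weakly triangularizable if and only if no irreducible totally real polynomial has degree between $2$ and $n$.
\end{prop}

\begin{proof}
The irreducible factors of the characteristic polynomial of a symmetric matrix are totally real, which gives one implication.

Conversely, let $p$ be monic, irreducible and totally real, of degree $m$ with $2\leq m\leq n$. The trace form of $\F[t]/(p)$ is positive definite for every ordering of $\F$. By Artin's theorem, the coefficients of a diagonalization of it are sums of squares, and hence squares. So it has an orthonormal basis. In that basis, multiplication by $t$ is represented by a symmetric matrix $A$ with characteristic polynomial $p$. Then $A\oplus0\in\Mats_n(\F)$ is not triangularizable.
\end{proof}

\end{document}
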